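\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{\bfseries Proposition}
\newtheorem{lem}{\bfseries Lemma}
\newtheorem{thm}{\bfseries Theorem}
\newtheorem{cor}{\bfseries Corollary}
\newcommand{\dil}[2]{\left\langle #1 \right\rangle_{\! #2}}
\def\SF{{\mathsf F}}
\def\CF{{\mathcal F}}
\def\CQ{{\mathcal Q}}
\def\CA{{\mathcal A}}
\def\CI{{\mathcal I}}
\def\CK{{\mathcal K}}
\def\CN{{\mathcal N}}
\def\BZ{{\mathbb Z}}
\def\BC{{\mathbb C}}
\begin{document}

\begin{center}
{\Large\sc Tetrahedron equation and rigidity\\[1mm]
of the quantum dilogarithm}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify solutions of the tetrahedron equation of the form $\SF G$,
where $\SF$ is the monomial involution used by Bytsko and Volkov and
$G$ is a formal series in the generators of a $q$--Weyl algebra.
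No factorization of $G$ is assumed. In a family of completions which includes
the power series in one generator, every solution is gauge equivalent to
a product of at most four quantum dilogarithms from an explicit list.
The same holds in an arbitrary ordered completion under a
non--degeneracy condition.
\end{abstract}

\section{Introduction}

The ground field is $\BC$, and $q\neq0$ is not a root of unity.

By the {\em quantum dilogarithm} we mean the series
$\dil{x}{q}=\sum_{n\geq0}\frac{(-x)^n}{(1-q)\cdots(1-q^n)}$.
We will use three of its standard properties \cite{Sch,FV,FK}:
\begin{gather}
\label{fun}
\dil{qx}{q}=(1+x)\dil{x}{q}\,,\qquad
\dil{x}{q}^{-1}=\dil{q^{-1}x}{q^{-1}}\,,\\
\label{sch}
\dil{X}{q}\dil{Y}{q}=\dil{X+Y}{q}\qquad\text{if}\quad YX=qXY\,.
\end{gather}

Several known solutions of Zamolodchikov's {\em tetrahedron equation} \cite{Za},
\begin{equation}\label{TE}
R_{123}R_{145}R_{246}R_{356}=R_{356}R_{246}R_{145}R_{123}\,,
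\end{equation}
can be written as $R=\SF G$. Here $\SF$ is one and the same monomial
involution of a $q$--Weyl algebra, and $G$ is a product of quantum dilogarithms.
Solutions with one factor were found by Sergeev, by Kashaev and Volkov,
and by Bytsko and Volkov; see \cite{BV} for references.
Theorem~2 of \cite{BV} gives sufficient conditions for a product
$G=g(x)f(y)$ of two series in monomials $x,y$ to solve (\ref{TE}) and its
parametric version
\begin{equation}\label{TEl}
R_{123}(\lambda)R_{145}(\lambda\mu)R_{246}(\nu)R_{356}(\mu)=
R_{356}(\nu)R_{246}(\mu)R_{145}(\lambda\nu)R_{123}(\lambda)\,.
\end{equation}

Two solutions with four factors are also known.
The first is due to Sergeev \cite{Se}, and it was derived
from quantum cluster algebras by Inoue, Kuniba, and Terashima \cite{IKT}.
The second is due to Inoue, Kuniba, Sun, Terashima, and Yagi \cite{IKSTY}.
It contains the $q$--oscillator solution of \cite{KV,BS}.
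More recent constructions are given in \cite{BKMS,Ya}.
All these works produce solutions. We know of no earlier result which
says that there are no further solutions of the form $\SF G$.

This article supplies such a converse, with $G$ an arbitrary series.
Our main result, Theorem~\ref{main}, concerns a family of completions
of the $q$--Weyl algebra. Up to gauge transformations, the only solutions
in these completions are those of \cite{BV} and one--parameter deformations
of two special families among them. These deformations are the two solutions
with four factors. Theorem~\ref{gen} gives the same list for every order
of monomials in which (\ref{TE}) converges, provided that $G$ is non--degenerate.
Theorem~\ref{spec} shows that the solutions of \cite{BV} exhaust the power
series solutions of (\ref{TEl}) with $R(0)=\SF$.
What is new is the completeness of the list. Its members are known, up to
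taking powers of the generators.

Two of our devices are borrowed. We obtain difference equations from the lowest
coefficient of an identity, as is done for series in one variable
in \cite[Lemma~1]{BV}. We also use (\ref{sch}) to reduce a dilogarithm identity
to a conjugation formula, as in the usual proof of the pentagon
identity, cf.~\cite{Vo}.

The proofs are collected in the Appendix.

\section{An involution and eight homomorphisms}

Let $\CQ_n$ be the algebra with invertible generators $a_i,b_i$,
$1\leq i\leq n$, where $a_ib_i=q\,b_ia_i$ and all other pairs commute.
Its monomials, taken up to scalar factors, form a free abelian group.
Define an involutive automorphism $\CF$ of $\CQ_3$ by
\begin{equation}\label{F}
(a_1,a_2,a_3;\,b_1,b_2,b_3)\ \mapsto\
(a_1,\ a_1a_3,\ a_2/a_1;\ \ b_1b_2/b_3,\ b_3,\ b_2)\,.
\end{equation}
Let $\iota_{ijk}:\CQ_3\to\CQ_6$ replace the labels $1,2,3$ with $i,j,k$,
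and let $\CF_{ijk}$ be the corresponding copy of $\CF$.
The automorphisms $\CF_{ijk}$ satisfy (\ref{TE}), see \cite[Section~3]{BV}.
The symbol $\SF$ obeys $\SF^2=1$ and $\SF x=\CF(x)\SF$.

Substitute $R=\SF G$ in (\ref{TE}), move the $\SF$'s to the left, and cancel them.
This gives
\begin{equation}\label{eq}
G_1G_2G_3G_4=G_5G_6G_7G_8\,,\qquad G_i=\phi_i(G)\,,
\end{equation}
where
\begin{align*}
\phi_1&=\CF_{356}\CF_{246}\CF_{145}\,\iota_{123},&
\phi_2&=\CF_{356}\CF_{246}\,\iota_{145},&
\phi_3&=\CF_{356}\,\iota_{246},&
\phi_4&=\iota_{356},\\
\phi_5&=\CF_{123}\CF_{145}\CF_{246}\,\iota_{356},&
\phi_6&=\CF_{123}\CF_{145}\,\iota_{246},&
\phi_7&=\CF_{123}\,\iota_{145},&
\phi_8&=\iota_{123}.
\end{align*}
We call $G$ a {\em solution} if it satisfies (\ref{eq}).

Let $e_1,e_2,e_3$ be the standard basis of $\BZ^3$. For
$v=(\alpha,\delta,\beta)$ and $v'=(\alpha',\delta',\beta')$ put
\[
x_v=b_1^{\beta}a_1^{\alpha}a_2^{-\alpha}a_3^{\delta}b_3^{-\beta}\,,\qquad
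B(v,v')=-\alpha\beta'-\beta\delta'\,,\qquad q_v=q^{B(v,v)}\,.
\]
Set $X_v=\phi_8(x_v)$, $Y_v=\phi_4(x_v)$, $Z_v=\phi_3(x_v)$, and
$y=Y_{e_3}=b_3/b_6$, $z=Z_{e_3}=b_2/b_5$.

\begin{lem}\label{tab}
(i) The homomorphisms $\phi_i$ act as follows:
\[
\begin{array}{c|cccccccc}
 &\phi_1&\phi_2&\phi_3&\phi_4&\phi_5&\phi_6&\phi_7&\phi_8\\ \hline
x_v&X_v&X_vY_v&Z_v&Y_v&Z_v&Y_v&Z_vX_v&X_v\\
a_1&a_1&a_1&a_1X_{-e_1}&X_{e_2}&X_{-e_1}&a_1X_{e_2}&a_1&a_1\\
b_2&zb_4&b_5&b_4&b_5&b_4&b_5&b_4&zb_5\\
b_3&yb_5&b_6&b_5&b_6&b_5&b_6&b_5&yb_6
\end{array}
\]
(ii) We have $x_vx_w=q^{-B(v,w)}x_{v+w}$,
$\CF(x_v)=q_v\,x_{(-\delta,-\alpha,\beta)}$, and
\[
Y_vX_w=q^{B(v,w)}X_wY_v\,,\quad
X_vZ_w=q^{B(v,w)}Z_wX_v\,,\quad
Z_vY_w=q^{B(w,v)}Y_wZ_v\,.
\]
(iii) If $W=x_vP(b_2,b_3)$ and $W'=x_{v'}P'(b_2,b_3)$, then
\[
\phi_2(W')\phi_1(W)=q^{B(v,v')}\phi_1(W)\phi_2(W')\,,\qquad
\phi_8(W')\phi_7(W)=q^{B(v,v')}\phi_7(W)\phi_8(W')\,.
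\]
\end{lem}

Each monomial of $\CQ_3$ has a unique form
$x_va_1^\rho b_2^\gamma b_3^\kappa$. Each monomial of $\CQ_6$ has the form
\[
a_1^\rho\,X_v\,Y_wZ_{w'}\,b_4^ib_5^jb_6^k\,,
\]
which is unique except for the relation $Y_{e_1}Z_{e_2}=1$.
In both algebras we call $\rho$ the {\em charge}, and we say
{\em neutral} for charge zero. In $\CQ_6$ we call $v$ the {\em $X$--degree}
and $b_4^ib_5^jb_6^k$ the {\em $b$--part}. The {\em $YZ$--degree} is the
class $[w,w']$ of the pair $(w,w')$ modulo $\BZ(e_1,e_2)$.

Next we specify the series for which (\ref{eq}) makes sense.
Let $G$ be $1$ plus a formal linear combination of monomials $m\neq1$,
and let $S$ be the set of those $m$ that occur.
We call $G$ {\em admissible} if the group of monomials of $\CQ_6$ has a total order
in which every $\phi_i(S)$ is well ordered and consists of elements greater than~$1$.
By Neumann's theorem \cite{Ne}, a well ordered set of elements greater than $1$
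generates a well ordered monoid, in which every element has finitely many
factorizations. Hence the $G_i$ are invertible, and every coefficient
in (\ref{eq}) is a finite sum that does not depend on the order.
An element of $S$, or of a monoid, is {\em indecomposable} if it is
nontrivial and is not a product (a sum, in additive notation) of two or more
nontrivial elements of that set.

The main examples are the following. Fix integers $p_1>0$ and
either $p_2=p_3=0$ or $0<p_2\leq p_3$. Define the {\em weight}
$|v|=p_1\beta-p_2\alpha+p_3\delta$, and let
$\CK=\BC[[b_2,b_3]][b_2^{-1},b_3^{-1}]$.
Denote by $\CA_p$ the set of series
\[
G=1+\sum_{|v|>0}x_vP_v\,,\qquad
P_v\in\CK[a_1^{\pm1}]\ \text{ if }p_2=0\,,\qquad
P_v\in\CK[[a_1]]\ \text{ if }p_2>0\,,
\]
with finitely many $v$ of each weight. In particular, $\CA_{(1,0,0)}$
contains every power series in $b_1$ with constant term $1$ whose coefficients are
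Laurent polynomials in the other five generators.

Put $(r_2,r_3)=(p_2,p_3)$ if $p_2>0$, and $(r_2,r_3)=(1,1)$ otherwise.
The monomials of $\CQ_6$ carry three gradings:
\[
d_1=|v|\,,\qquad d_2=r_3|w|+r_2|w'|\,,\qquad
d_3=r_2^2\,i+r_2r_3\,j+r_3^2\,k\,.
\]
Order the monomials lexicographically by the charge (omitted if $p_2=0$),
$d_1$, $d_2$, and $d_3$, and break ties by any group order.
Lemma~\ref{tab} then shows that all series in $\CA_p$ are admissible.

A {\em gauge transformation} is a map
\begin{equation}\label{gauge}
G\mapsto\CF(H)^{-1}G\,H\,,\qquad H=h(a_1,b_1)\,h(a_2,b_2)\,h(a_3,b_3)\,.
\end{equation}
Here $h$ is a power series with constant term $1$ in $q$--commuting
variables $a,b$. If $p_2=0$, it depends on $b$ only.
Such a map preserves $\CA_p$. It takes solutions to solutions, because it
conjugates both sides of (\ref{TE}) by $\prod_{i=1}^6h(a_i,b_i)$.
For example, $h(b_1b_2/b_3)^{-1}h(b_1)$ is a solution for every $h$.
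So a classification is possible only up to (\ref{gauge}).

Inverting all $a_i$, or all $b_i$, and replacing $q$ with $q^{-1}$
commutes with $\CF$. We call these two symmetries {\em inversions}. Their
composition is an automorphism, denoted by~$\CI$.

\section{Main construction}

The four families of our list are given by
\begin{equation}\label{list}
G=\dil{x_{v'}(1+t')}{q_{v'}}\ \dil{x_v(1+t)}{q_v}
\end{equation}
with the following data, where $c\in\BC$.
\begin{itemize}
\item[(I)] $B(v,v)\neq0$, $t=0$, and the left factor is absent.
\item[(II)] $B(v,v)\neq0$, $B(v',v')\neq0$, $B(v,v')=B(v',v)=0$, and $t=t'=0$.
\item[(III)] $v=(\alpha,\alpha,\beta)$, $v'=(-\alpha,-\alpha,\beta)$,
$\alpha\beta\neq0$, and $t=c\,b_3^{2\beta}$, $t'=c\,b_2^{2\beta}$.
\item[(IV)] $v=(\alpha,0,\beta)$, $v'=(0,\alpha,-\beta)$,
$\alpha\beta\neq0$, and $t=t'=c\,(b_3/b_2)^{\beta}$.
\end{itemize}
In cases (III) and (IV), put $Q=q_v$. Then $q_{v'}=Q^{-1}$,
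$tx_v=Qx_vt$, and $t'x_{v'}=Qx_{v'}t'$. Hence (\ref{sch}) gives
\begin{equation}\label{four}
G=\dil{x_{v'}t'}{Q^{-1}}\dil{x_{v'}}{Q^{-1}}\dil{x_v}{Q}\dil{x_vt}{Q}\,.
\end{equation}

\begin{prop}\label{exist}
The series (I)--(IV) are admissible solutions. Up to inversions, each
of them belongs to some $\CA_p$.
\end{prop}

Families (I) and (II) are those of \cite[Theorem~2]{BV} at $\lambda=1$.
The integer $m$ of that theorem is absorbed in $v$, since
$x_{mv}=q_v^{m(m-1)/2}x_v^m$.
For $\alpha=\beta=1$, family (III) has the form of the solution in \cite{IKSTY}.
Family (IV) equals
$\dil{t}{Q}\dil{x_{v'}}{Q^{-1}}\dil{x_v}{Q}\dil{t}{Q}^{-1}$.
For $\alpha=\beta=-1$, this is the form of the solution
\cite[eq.~(2.39)]{Se} with equal parameters $\kappa_i$, where
$b_i=\mathsf w_i$ and $a_i\propto\mathsf u_i\mathsf w_i^{-1}$.
We prove Proposition~\ref{exist} directly, so that nothing depends on
matching conventions.

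Both existence and completeness rest on one linear relation. Let
\begin{equation}\label{neutral}
G=1+\sum_{w\in M\setminus\{0\}}x_wP_w(b_2,b_3)
\end{equation}
be a neutral admissible series, where $M\subset\BZ^3$ is a monoid without nonzero
invertible elements. Let $c_w$ be the constant term of $P_w$.
If $G$ is a solution and $v$ is indecomposable in $M$, the part of
(\ref{eq}) of $X$--degree $v$ reads
\begin{equation}\label{lin}
L_1+L_2=L_7+L_8\,,
\end{equation}
where
\begin{align*}
L_1&=G_3^{-1}\,X_vP_v(zb_4,yb_5)\,G_3\,,&
L_2&=G_3^{-1}\,X_vY_vP_v(b_5,b_6)\,G_3\,,\\
L_7&=G_4\,Z_vX_vP_v(b_4,b_5)\,G_4^{-1}\,,&
L_8&=G_4\,X_vP_v(zb_5,yb_6)\,G_4^{-1}\,.
\end{align*}
A monomial $b_2^\gamma b_3^\kappa$ of $P_v$ contributes to these four terms in
the $YZ$--degrees
\begin{equation}\label{deg}
[\kappa e_3,\gamma e_3+w]\,,\qquad[v,w]\,,\qquad[w,v]\,,\qquad
[\kappa e_3+w,\gamma e_3]\,,\qquad w\in M\,,
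\end{equation}
respectively. We call the series (\ref{neutral}) {\em pointed} if no nonempty
product of non--constant monomials occurring in the $P_w$ equals~$1$.

\begin{lem}\label{orth}
Let (\ref{neutral}) be pointed. Let $J$ be a set of indecomposable elements
$v\in M$ such that $v\notin\BZ e_1\cup\BZ e_2$, $c_v\neq0$, and (\ref{lin}) holds.
Then $B(v,v)\neq0$ and $B(v,v')=0$ for distinct $v,v'\in J$.
Consequently, $|J|\leq2$, and the linear span of $J$ contains neither $e_1$ nor $e_2$.
\end{lem}

\begin{prop}\label{core}
In the setting of Lemma~\ref{orth}, suppose that $G$ is a solution and that
$J$ generates $M$. Then $G$ is gauge equivalent to $1$ or to one of (I)--(IV).
A nontrivial gauge transformation is needed only if $ne_3\in M$ for some $n\neq0$,
and then $h\in\BC[[b^{\,\mathrm{sgn}\,n}]]$.
\end{prop}

\section{The tetrahedron equation}

\begin{thm}\label{main}
Let $G\in\CA_p$. Then $R=\SF G$ satisfies (\ref{TE}) if and only if $G$ is
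gauge equivalent to $1$ or to one of the series (I)--(IV) lying in $\CA_p$.
\end{thm}

\begin{cor}
Every solution in $\CA_p$ is gauge equivalent to a product of at most four
quantum dilogarithms which commutes with $b_1b_2$.
\end{cor}

For a general order, the series in (\ref{gauge}) need not converge.
We therefore impose a condition which excludes, in particular, the leading
terms of gauge transformations. Call an admissible series {\em non--degenerate}
if each of its indecomposable monomials contains at least two of the
generators $b_1,a_2,a_3$. Equivalently, the vector $v$ of such a monomial
does not lie on a coordinate axis. The series (I)--(IV) are non--degenerate.

\begin{thm}\label{gen}
Every non--degenerate admissible solution is gauge equivalent to $1$ or to one
of (I)--(IV), by means of a power series $h$ in $b$ or in $b^{-1}$.
\end{thm}

We have not settled whether a similar statement holds for degenerate admissible
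series outside the sets $\CA_p$. For equation (\ref{TEl}), neither an order nor
a gauge is needed.

\begin{thm}\label{spec}
Let $G(\lambda)\in1+\lambda\,\CQ_3[[\lambda]]$. Then $R(\lambda)=\SF G(\lambda)$
satisfies (\ref{TEl}) if and only if
\[
G(\lambda)=\prod_{v\in J}\dil{\lambda^{k_v}x_v}{q_v}\,,
\]
where $k_v\geq1$ are integers, $|J|\leq2$, and
$B(v,v)\neq0$, $B(v,v')=0$ for distinct $v,v'\in J$.
\end{thm}

\appendix
\section{Appendix}

We denote by $\sigma_v$ the map $x_wP(b_2,b_3)\mapsto q^{B(w,v)}x_wP(b_2,b_3)$.
It is multiplicative, and $\phi_4(G)X_v=X_v\,\phi_4(\sigma_vG)$ for neutral~$G$.

\begin{proof}[\bf Proof of Lemma~\ref{tab}]
By (\ref{F}), the images of $(a_1,a_2,a_3;b_1,b_2,b_3)$ are
\begin{align*}
\phi_1&:(a_1,a_2,a_3;\tfrac{b_1b_5}{b_6},\tfrac{b_2b_4}{b_5},\tfrac{b_3b_5}{b_6}),&
\phi_2&:(a_1,\tfrac{a_2a_5}{a_3},a_3a_6;b_1,b_5,b_6),\\
\phi_3&:(a_2,a_4,\tfrac{a_5}{a_3};b_2,b_4,b_5),&
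\phi_4&:(a_3,a_5,a_6;b_3,b_5,b_6),\\
\phi_5&:(\tfrac{a_2}{a_1},\tfrac{a_4}{a_1},\tfrac{a_5}{a_3};b_2,b_4,b_5),&
\phi_6&:(a_1a_3,a_1a_5,a_6;b_3,b_5,b_6),\\
\phi_7&:(a_1,a_4,a_5;\tfrac{b_1b_2}{b_3},b_4,b_5),&
\phi_8&:(a_1,a_2,a_3;b_1,b_2,b_3).
\end{align*}
Parts (i) and (ii) follow by substitution.
The elements $zb_4,yb_5$ commute with $\phi_2(x_w)$, the elements
$b_2,b_3$ commute with $\phi_7(x_w)$, and $b_4,b_5,b_6$ commute with $X_w$.
This reduces (iii) to the case $P=P'=1$, which follows from (ii).
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{exist}]
If $v'$ is absent, or if the third coordinates of $v$ and $v'$ have the same sign,
an inversion puts $G$ in $\CA_{(1,0,0)}$. Otherwise $v=(\alpha,\delta,\beta)$ and
$v'$ is a positive multiple of $(\delta,\alpha,-\beta)$. After inversions and
relabelling, we may assume that $\alpha$, $\beta$, $\alpha+\delta$ are positive.
Then $G\in\CA_p$ whenever $p_2\alpha-p_3\delta<p_1\beta<p_3\alpha-p_2\delta$,
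and such $p$ exist with $p_3\gg p_2>0$.

Put $W=x_v(1+t)$ and $W'=x_{v'}(1+t')$, and write $W_i$, $W'_i$ for their images
under $\phi_i$. Lemma~\ref{tab}(iii) and (\ref{sch}) give
\[
G_1G_2=\dil{W'_1+W'_2}{q_{v'}}\dil{W_1+W_2}{q_v},\qquad
G_7G_8=\dil{W'_7+W'_8}{q_{v'}}\dil{W_7+W_8}{q_v}.
\]
Since $G_5=G_3$ and $G_6=G_4$, it suffices to prove that
\begin{equation}\label{UU}
G_3^{-1}\,U\,G_3=G_4\,\tilde U\,G_4^{-1}\,,\qquad U=W_1+W_2\,,\quad\tilde U=W_7+W_8\,,
\end{equation}
together with the same relation for $W'$. By (\ref{fun}),
\begin{equation}\label{rule}
\begin{aligned}
\dil{\eta}{Q}^{-1}A\dil{\eta}{Q}&=(1+\eta)A&&\text{if }A\eta=Q\eta A\,,\\
\dil{\eta}{Q}A\dil{\eta}{Q}^{-1}&=A(1+\eta)&&\text{if }\eta A=QA\eta\,.
\end{aligned}
\end{equation}
Let $X,Y,Z$ stand for $X_v,Y_v,Z_v$, and $Y',Z'$ for $Y_{v'},Z_{v'}$.
In cases (I) and (II), both sides of (\ref{UU}) equal $X+XY+ZX$ by
(\ref{rule}), and the same argument applies to $W'$.

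In cases (III) and (IV), put $t_Y=\phi_4(t)$ and $t_Z=\phi_3(t)$. Then
$\phi_1(t)=Kt_Z$ and $\phi_8(t)=Kt_Y$, where $K=YY'$ in case (III) and
$K=YZ'$ in case (IV). Thus
\[
U=X(1+Y+Yt_Y+Kt_Z)\,,\qquad\tilde U=ZX+(1+Zt_Z)X+XKt_Y\,.
\]
Write $(A,A')=n$ if $AA'=Q^nA'A$. We have
$(Y,X)=(X,Z)=(Z,Y)=(Y',Z')=1$, and the other pairs among $X,Y,Z,Y',Z'$ commute.
The elements $t_Y,t_Z$ commute with $X$ and with each other. Their exponents
against $Y,Y',Z,Z'$ are
\[
\begin{array}{c|rrrr}
\text{(III)}&Y&Y'&Z&Z'\\ \hline
t_Y&1&-1&0&0\\
t_Z&-1&1&1&-1
\end{array}
\qquad\qquad
\begin{array}{c|rrrr}
\text{(IV)}&Y&Y'&Z&Z'\\ \hline
t_Y&1&1&0&-1\\
t_Z&-1&0&1&1
\end{array}
\]
In both cases $W_4=Y(1+t_Y)$ commutes with $ZX$ and $XKt_Y$, and (\ref{rule}) yields
\[
\dil{W_4}{Q}\tilde U\dil{W_4}{Q}^{-1}=V:=ZX+(1+Zt_Z)X(1+W_4)+XKt_Y\,.
\]
We now conjugate by the factors of (\ref{four}) one at a time. Each arrow below is
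an application of (\ref{rule}), read in one direction or the other,
and is labelled by the argument of the factor.

In case (III), $U$ commutes with $Z'$ and $\phi_3(t')=cb_4^{2\beta}$.
So the left side of (\ref{UU}) is computed by
\[
U\xrightarrow{\ Z\ }U+ZX(1+Kt_Z)\xrightarrow{\ Zt_Z\ }(1+Zt_Z)U+ZX(1+Kt_Z)\,.
\]
Since $\phi_4(t')=t_Z$, the right side is computed by
\[
V\xrightarrow{\ Y'\ }ZX+(1+Zt_Z)X(1+W_4)+Zt_ZX(1+Y)Y'
\xrightarrow{\ Y't_Z\ }(1+Zt_Z)U+ZX(1+Kt_Z)\,.
\]
In case (IV), $W'_4=Y'(1+t_Y)$ commutes with $W_4$ and $\tilde U$.
So the right side of (\ref{UU}) is $V$. The left side is computed by
\[
U\xrightarrow{Z't_Z}X(1+W_4)\xrightarrow{Z'}X(1+W_4)+XKt_Y
\xrightarrow{Z}ZX+X(1+W_4)+XKt_Y\xrightarrow{Zt_Z}V\,.
\]
This proves (\ref{UU}).

The relation for $W'$ follows by symmetry. The automorphism
$\Phi=\CF_{123}\CF_{145}\CF_{246}\CF_{356}$ is an involution, and
$\Phi\phi_i=\phi_{9-i}\CF$. Let $\theta=\CF$ in case (III), and $\theta=\CI\CF$
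in case (IV). Then $\theta(W)=QW'$ and $\theta(W')=Q^{-1}W$, so that
$\theta(G)=G^{-1}$ by (\ref{fun}). Apply $\Phi$, respectively $\CI\Phi$,
to the identity $UG_3G_4=G_3G_4\tilde U$. This can be done term by term,
since the map permutes $Y,Y',Z,Z'$ up to scalars. We obtain
$(W'_7+W'_8)(G_3G_4)^{-1}=(G_3G_4)^{-1}(W'_1+W'_2)$, as required.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{orth}]
Let $v,v'\in J$, where either $v=v'$ or $v-v'\notin\BZ e_1$. Consider the
coefficient of $X_vY_{v'}$ in the relation (\ref{lin}) for $v$.
Since $G$ is pointed, the terms of $L_1$ and $L_8$ with trivial $b$--part
involve only the constants $c_w$. We now use (\ref{deg}).
The term $L_1$ contributes nothing, because $v'\notin\BZ e_1$.
The term $L_7$ contributes nothing, because $v\notin\BZ e_2$.
The term $L_2$ contributes $c_v$ if $v=v'$, and nothing otherwise.
Since $v'$ is indecomposable, $L_8$ contributes $c_vc_{v'}(q^{B(v',v)}-1)$. Hence
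\[
c_{v'}\bigl(q^{B(v',v)}-1\bigr)=\delta_{vv'}\,.
\]
If $v-v'$ is a nonzero multiple of $e_1$, it is not a multiple of $e_2$.
Then we use the coefficient of $Z_{v'}X_v$ instead. Only $L_1$ contributes
to it, and we get $q^{B(v,v')}=1$.
Interchanging $v$ and $v'$ completes the proof of the first claim.

It follows that $B$ is symmetric and non--degenerate on the span of $J$.
The remaining claims hold because $B$ has rank two and
$B(\cdot,e_1)=B(e_2,\cdot)=0$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{core}]
If $J$ is empty, then $G=1$. Otherwise let $\Pi$ be the span of $J$.
As $e_1\notin\Pi$, the classes $[w,w']$ with $w,w'\in\Pi$ are distinct, and we may
speak of their first and second entries. For $v\in J$ put $\hat P_v=P_v/c_v$.

We claim that for each monomial $m=b_2^\gamma b_3^\kappa$ of $P_v$ there is
an integer $k$ such that
\begin{equation}\label{ww}
w'=(k,0,\kappa)\in M\,,\qquad w''=(0,k,\gamma)\in M\,.
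\end{equation}
This says that $[\kappa e_3,\gamma e_3]$ belongs to $[M,M]$.
Suppose that it fails for some $m$, and take the least of the monomials
$\phi_1(x_vm)$, $\phi_8(x_vm)$ over all such $m$. By (\ref{deg}), every other term of
(\ref{lin}) with $YZ$--degree outside $[M,M]$ is greater.
So this monomial cannot cancel, a contradiction.

Let $f_v(b_3)$ be the sum of the terms of $\hat P_v$ with $w''=0$.
The part of (\ref{lin}) with second entry zero gives
\begin{equation}\label{diff}
\sigma_v(G)\,f_v(b_1)=\bigl(f_v(b_1b_2/b_3)+x_v\hat P_v\bigr)\,G\,,\qquad v\in J\,.
\end{equation}
By Lemma~\ref{orth}, a series supported in $M$ and fixed by all $\sigma_v$, $v\in J$,
consists of its term with $w=0$. Therefore, if all $f_v=1$ and the
elements $W_v=x_v\hat P_v$ commute, then (\ref{diff}) and (\ref{fun}) imply
\begin{equation}\label{prod}
G=\prod_{v\in J}\dil{W_v}{q_v}\,.
\end{equation}
If all $\hat P_v=1$, this is (I) or (II). Two cases remain.

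\smallskip
{\em Case 1: some monomial has $k\neq0$.}
Then its vectors $w',w''$ span $\Pi$, and $e_3\notin\Pi$. The symmetry of $B$ on
$\Pi$ gives $0=B(w'',w')=B(w',w'')=-k(\gamma+\kappa)$.
Thus every non--constant monomial of each $P_v$ has $k\neq0$ and $\gamma=-\kappa$,
and the ratio $k/\kappa$ is the same for all of them.
In particular, $f_v=1$, and distinct monomials have distinct $w'$ and distinct $w''$.

Consider the part of (\ref{lin}) of degree $[w',w'']$ for a non--constant
monomial $m$ of $P_v$. If $w'\neq v$ and $w''\neq v$, then by (\ref{deg}) this part
reduces to $\phi_1(x_vm)=\phi_8(x_vm)$, which is false. Hence $w'=v$ or $w''=v$.
By orthogonality, $J$ consists of $v_1=(\alpha_1,0,\beta_1)$ and
$v_2=(0,\alpha_2,-\beta_2)$ with $\alpha_1\beta_2=\alpha_2\beta_1$. Moreover,
\[
\hat P_{v_i}=1+t_i\,,\qquad t_i=\epsilon_i\,(b_3/b_2)^{\beta_i}\,,
\]
where the constants $\epsilon_i$ are not both zero. Computing
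$\sigma_{v_1}\sigma_{v_2}G$ from (\ref{diff}) in two ways, we find that $W_{v_1}$ and
$W_{v_2}$ commute. With $\zeta=q^{-\alpha_1\beta_2}\neq1$, this means
\[
(1+\zeta t_1)(1+t_2)=(1+\zeta t_2)(1+t_1)\,.
\]
So $t_1=t_2$, whence $\beta_1=\beta_2$ and $\alpha_1=\alpha_2$.
Now (\ref{prod}) is the series (IV).

\smallskip
{\em Case 2: some $\hat P_v\neq1$, and all monomials have $k=0$.}
Then $M$ contains a nonzero multiple of $e_3$. Applying $\CI$ if necessary, we assume
that it is a positive multiple. Since $B(e_3,e_3)=0$, we have $J=\{v_1,v_2\}$.
The symmetry of $B$ on $\Pi\ni e_3$ gives $v_i=(\alpha_i,\alpha_i,\beta_i)$.
If $ne_3=j_1v_1+j_2v_2$, orthogonality gives $j_1\beta_1=j_2\beta_2=n/2$.
Thus $\beta_i>0$, and $M\cap\BZ e_3$ is generated by one element $n_0e_3$.
By (\ref{ww}), the $\hat P_{v_i}$ are power series in $b_2^{n_0}$ and $b_3^{n_0}$.

Write $x_i$, $\sigma_i$, $f_i$ for $x_{v_i}$, $\sigma_{v_i}$, $f_{v_i}$, and put $u=b_1/b_3$.
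Note that $u$ commutes with $x_1,x_2,b_2,b_3$.
Compare the coefficients of $x_1^{j_1}x_2^{j_2}$ in (\ref{diff}).
Induction on $j_1+j_2$ shows that all $P_w$ are power series in $b_2,b_3$.
So $G\in\CA_{(1,0,0)}$, and at $b_2=b_3=0$ the series $G$ equals
\[
g=\dil{x_1}{q_{v_1}}\dil{x_2}{q_{v_2}}\,.
\]
A gauge transformation with $h\in\BC[[b^{n_0}]]$ preserves all these properties.
It multiplies $f_2(b)$ by $h(b)/h(q^{-\alpha_2}b)$. Hence we may assume $f_2=1$.

Let $G\neq G'$ be two such solutions with the same $v_1,v_2$.
Let $n>0$ be the least total degree in $b_2,b_3$ in which they differ.
Let $\Delta$ and $\Delta_i$ be the parts of degree $n$ of $G-G'$ and of
$\hat P_{v_i}-\hat P'_{v_i}$. We subtract the relations (\ref{lin}) and (\ref{diff}) for $G'$
from those for $G$, and keep the terms of degree $n$.

First, let $\gamma,\kappa>0$ and $\gamma+\kappa=n$. Consider the monomial
$X_{v_i}z^\gamma y^\kappa b_4^\gamma b_5^\kappa$ in the difference of (\ref{lin}).
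It does not occur in $L_2$ or $L_7$, by (\ref{deg}). It does not occur in $L_8$,
whose $b$--parts are free of $b_4$. The variation of $G_3$ in $L_1$ has first entry zero.
So the only contribution is the coefficient of $b_2^\gamma b_3^\kappa$ in $\Delta_i$,
and this coefficient must vanish. Thus
\[
\Delta_i=\epsilon_i\,b_3^n+\tilde\epsilon_i\,b_2^n\,,\qquad\epsilon_2=0\,.
\]

Next, write the part of $\Delta$ proportional to $b_3^n$ as $gEb_3^n$,
where $E\in\BC[[x_1,x_2]]$ has no constant term.
The terms of (\ref{diff}) with $b_3^n$ give
\begin{equation}\label{E}
\sigma_iE-E=\epsilon_i\left(\frac{x_i}{1+x_i}\,
\frac{g(q^{-n\alpha_1}x_1,\,q^{-n\alpha_2}x_2)}{g(x_1,x_2)}-u^n\right).
\end{equation}
The case $i=2$ shows that $E$ does not depend on $x_2$.
For $i=1$, the first term in the bracket contains $x_1x_2$ with the coefficient
$(1-q^{-n\alpha_2})/(1-q_{v_2})\neq0$.
Hence $\epsilon_1\neq0$ is possible only if $v_1+v_2=ne_3$.

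Finally, suppose that $\epsilon_1=0$. Then $E=0$ by (\ref{E}).
The part of (\ref{lin}) with first entry zero is
\[
G_3^{-1}X_v\hat P_v(zb_4,0)\,G_3=Z_vX_v\hat P_v(b_4,b_5)+X_v\hat P_v(zb_5,0)\,.
\]
In the difference of these relations, the terms with $b$--part $b_5^n$ give
$\tilde\epsilon_i=0$. Now (\ref{diff}) shows that $g^{-1}\Delta$ is fixed by $\sigma_1$ and
$\sigma_2$. So $\Delta=0$, a contradiction.

We conclude that $G$ is unique, and thus equal to $g$, unless $v_1+v_2\in\BZ e_3$.
In the latter case $v_1=(\alpha,\alpha,\beta)$ and $v_2=(-\alpha,-\alpha,\beta)$,
and $G$ is determined by the coefficient $c$ of $b_3^{2\beta}$ in $\hat P_{v_1}$.
The solution (III) has $f_2=1$ and realizes every value of $c$.
Hence $G$ is the series (III).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
Sufficiency follows from Proposition~\ref{exist}. Let $G\in\CA_p$ be a solution,
and let $G^{(n)}$ be its part of charge $n$. If $p_2=0$, the part of (\ref{eq}) with
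$d_1=0$ is $G_3G_4=G_5G_6$. Its terms free of $z$ give $G_4=G_6$, so $G$ is neutral.
Thus in all cases only $n\geq0$ occur, and the neutral part of (\ref{eq}) is
\begin{equation}\label{eq0}
G^{(0)}_1G^{(0)}_2G^{(0)}_3G_4=G_5\,G^{(0)}_6G^{(0)}_7G^{(0)}_8\,.
\end{equation}
Write $G^{(0)}=1+\sum x_vP_v(b_2,b_3)$. Let $M$ be the monoid generated by all $v$
with $P_v\neq0$ and by all $-ne_1$, $ne_2$ with $n>0$ and $G^{(n)}\neq0$.
These generators have positive weight, and $M$ contains every $X$--degree
in (\ref{eq0}). Let $J$ be the set of indecomposable elements of $M$.
In this proof, (\ref{lin}) refers to $G^{(0)}$.

\smallskip
{\em Step 1.} Put $\omega(b_2^\gamma b_3^\kappa)=r_2\gamma+r_3\kappa$. We show that
$\omega>0$ for every non--constant monomial of every $P_v$. In particular,
$G^{(0)}$ is pointed.

Otherwise take a counterexample $v$ of least weight. Let $P$ be the part of $P_v$
of least $\omega$, say $\omega_0\leq0$. The six factors of (\ref{eq0}) other than
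$G_1^{(0)}$ and $G_8^{(0)}$ equal $1$ plus terms with $d_2>0$.
So the part of (\ref{eq0}) of $X$--degree $v$ with $d_2=p_1\omega_0$ reads
$P(zb_4,yb_5)=P(zb_5,yb_6)$. This forces $P$ to be constant, a contradiction.

\smallskip
{\em Step 2.} Let $v\in J$ and $v\notin\BZ e_1$. If $v=ne_2$, assume that $G^{(n)}=0$.
Then $P_v\neq0$, and (\ref{eq0}) gives (\ref{lin}). We show that either $c_v\neq0$, or
\begin{equation}\label{g1}
v=de_3\,,\qquad x_vP_v=c\,\bigl(b_1^d-(b_1b_2/b_3)^d\bigr)\,.
\end{equation}
Suppose that $c_v=0$. The conjugations in (\ref{lin}) do not affect the terms of
least $d_2$. Such terms of $L_1$ and $L_8$ cannot cancel against each other alone.
Since $r_2\leq r_3$, the least value of $d_2$ is therefore $r_2|v|$, the value for
$Z_vX_vP_v(b_4,b_5)$. This expression has degree $[0,v]\neq[v,0]$, so it must
cancel against terms of degree $[\kappa e_3,\gamma e_3]$. Thus $v=de_3$ and
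$P_v(b_4,b_5)=c\,(b_5^d-b_4^d)$, which is (\ref{g1}).

Conversely, if $v=de_3\in J$, then $c_v=0$ by Lemma~\ref{orth}, because $B(v,v)=0$.
So (\ref{g1}) holds. The gauge transformation with $h=1-c\,b^d$ makes $P_v=0$ and
thus removes $v$ from $M$.

\smallskip
{\em Step 3.} Let $v=-ne_1\in J$. Now (\ref{eq0}) gives
\begin{equation}\label{lin2}
L_1+L_2=L_7+L_8+\bigl(G^{(0)}_3\bigr)^{-1}G_5^{(n)}\,.
\end{equation}
Suppose that $P_v$ has monomials $b_2^\gamma b_3^\kappa$ with $\kappa\neq0$, and choose one
of least $\omega$. It gives the term $X_vz^\gamma y^\kappa b_5^\gamma b_6^\kappa$ in $L_8$.
This term does not occur in $L_2$ or $L_7$, by (\ref{deg}). It does not occur in $L_1$
or in the last summand of (\ref{lin2}), whose $b$--parts are free of $b_6$.
Nor does it cancel within $L_8$, because $X_v=(a_2/a_1)^n$ and $zb_5=b_2$ commute with
$G_4^{(0)}$. This contradiction and Step~1 show that $P_v=P(b_2)\in\BC[[b_2]]$.

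The gauge transformation with $h=1+a^nP(b)$ replaces $G^{(0)}$ with
\[
\bigl(1+x_vP(b_2)\bigr)^{-1}\,G^{(0)}\,h(a_3,b_3)\,.
\]
Since $|ne_2|\geq|v|$, the new series has $P_v=0$. Then (\ref{lin2}) gives $G^{(n)}=0$,
so $v$ is removed from $M$.

\smallskip
{\em Step 4.} The transformations of Steps 2 and 3 do not change the generators of $M$
of weight less than $|v|$. In weight $|v|$ they create no generators on the axes
$\BZ e_1$ and $\BZ e_3$. Apply them in the order of increasing weight.
The product of the series $h$ converges, since $d$ or $n$ tends to infinity.
The remaining infinite product at any stage likewise preserves the generators of
lower weight. So we may assume that $J$ does not meet $\BZ e_1\cup\BZ e_3$.
By Step~2, Lemma~\ref{orth} applies to $J'=J\setminus\BZ e_2$.

Suppose that $v=ne_2\in J$, with $n$ minimal. Then $-ne_1\notin M$.
Indeed, $|{-ne_1}|\leq|v|$, so a decomposition of $-ne_1$ could involve only elements of
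$J'$, whose span does not contain $e_1$. Hence $G^{(n)}=0$, and Step~2 gives (\ref{lin})
with $c_v\neq0$. Consider the coefficient of $Z_vX_v$ in (\ref{lin}). It is zero in $L_1$
because $B(v,\cdot)=0$, zero in $L_2$ by (\ref{deg}), and zero in $L_8$ because
$-ne_1\notin M$. In $L_7$ it equals $c_v$, a contradiction.

Thus $J=J'$. The span of $J$ does not contain $e_2$, so $G$ is neutral.
Proposition~\ref{core} completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{gen}]
Call a monomial $x_va_1^\rho b_2^\gamma b_3^\kappa$ {\em pure} if $\gamma=\kappa=0$.
Let $\CN$ be the monoid generated by $\phi_1(m)$ for pure $m\in S$ and by
$\phi_3(m)$, $\phi_4(m)$ for neutral $m\in S$. We claim that
\begin{equation}\label{N}
\phi_i(S)\subset\CN\qquad\text{for all }i\,.
\end{equation}
Otherwise let $\phi_i(m)$ be the least element outside $\CN$. It is not a product of two
or more elements of $\bigcup_j\phi_j(S)$, since such factors would be smaller.
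Hence $m$ is indecomposable, and its vector $v$ lies on no axis.
Moreover, (\ref{eq}) forces $\phi_i(m)=\phi_j(m')$ for some $j\neq i$ and $m'\in S$.

Compare the degrees by means of Lemma~\ref{tab}. The $X$--degrees for
$\phi_3,\ldots,\phi_6$ lie on the axes. Also, since $v$ is off the axes,
$[v,0]$ is not of the form $[0,w]$, the class $[0,v]$ is not of the form $[w,0]$,
and neither of them is of the form $[\kappa e_3,\gamma e_3]$.
So $\{i,j\}$ is $\{1,8\}$, $\{3,5\}$, or $\{4,6\}$. In the first case,
the $YZ$--degrees give $m=m'$ and the $b$--parts show that $m$ is pure.
In the other two cases, the charges and $X$--degrees show that $m$ is neutral.
Thus $\phi_i(m)\in\CN$, which proves (\ref{N}).

Let $N\subset\BZ\times\BZ^3$ be the monoid generated by the pairs $(\rho,v)$ of the pure
monomials in $S$. Through $\phi_1$ it is well ordered and positive, so it has no nonzero
invertible elements. Every element of $\CN$ is the product of $a_1^\rho X_v$, with
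$(\rho,v)\in N$, and a monomial $\geq1$ of charge and $X$--degree zero.
Apply this to $\phi_1(m)$ and $\phi_4(m)$ for
$m=x_va_1^\rho b_2^\gamma b_3^\kappa\in S$. We get
\begin{equation}\label{cons}
(\rho,v)\in N\,,\qquad\phi_1(b_2^\gamma b_3^\kappa)\geq1\,,\qquad(0,\rho e_2)\in N\,.
\end{equation}
Here $(\rho,v)\neq0$, because $m$ is a product of indecomposable monomials and these
have $v\neq0$.

By the last relation in (\ref{cons}), all nonzero charges in $S$ have the same sign.
Hence $M=\{v:(0,v)\in N\}$ is generated by those $v$ for which $x_v\in S$.
By (\ref{cons}), the neutral part of $G$ has the form (\ref{neutral}) and is pointed.

Let $J$ be the set of indecomposable elements of $M$, and let $v\in J$.
Then $(0,v)$ is indecomposable in $N$, and $x_v$ is an indecomposable element of $S$.
So $c_v\neq0$ and $v$ lies on no axis. The part of (\ref{eq}) of charge zero and
$X$--degree $v$ is the relation (\ref{lin}) for the neutral part of $G$.
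By Lemma~\ref{orth}, $M$ contains no nonzero multiple of $e_2$.
Therefore $G$ is neutral, by (\ref{cons}), and Proposition~\ref{core} applies.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{spec}]
Equation (\ref{TEl}) is equivalent to
\[
G_1(\lambda)G_2(\lambda\mu)G_3(\nu)G_4(\mu)=G_5(\nu)G_6(\mu)G_7(\lambda\nu)G_8(\lambda)\,.
\]
Sufficiency is contained in \cite[Theorem~2]{BV}. It also follows from the proof of
Proposition~\ref{exist} on replacing $X_v,Y_v,Z_v$ with
$\lambda^{k_v}X_v$, $\mu^{k_v}Y_v$, $\nu^{k_v}Z_v$.

Conversely, setting $\mu=\nu=0$ gives $G_1=G_8$, and setting $\lambda=\nu=0$ gives
$G_4=G_6$. By Lemma~\ref{tab}, it follows that
$G(\lambda)=1+\sum c_{v,k}\lambda^kx_v$. Setting only $\nu=0$, we get
\[
G_1(\lambda)\,G_2(\lambda\mu)\,G_4(\mu)=G_4(\mu)\,G_1(\lambda)\,.
\]
Let $(v,k)$ be indecomposable among the pairs with $c_{v,k}\neq0$.
The terms with $\lambda^k$ and $X$--degree $v$ give
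\begin{equation}\label{diffl}
\sigma_v\bigl(G(\mu)\bigr)=(1+\mu^kx_v)\,G(\mu)\,.
\end{equation}
Let $(v',k')$ also be indecomposable. The coefficient of $\mu^{k'}x_{v'}$ in (\ref{diffl})
shows that $c_{v',k'}(q^{B(v',v)}-1)$ is $1$ if the two pairs coincide, and $0$ otherwise.
Thus the vectors of distinct indecomposable pairs are orthogonal and non--isotropic,
and there are at most two of them. So $G(\lambda)$ is a power series in the commuting
elements $\lambda^kx_v$. Equations (\ref{diffl}) determine it uniquely, and by (\ref{fun})
it is the stated product.
\end{proof}

\end{document}
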